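\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\En}{\mathcal E}
\newcommand{\Cl}{\mathcal C}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Willmore problem for Hopf tori]{Entire functions, elastic rings on the sphere and the Willmore problem for Hopf tori of prescribed conformal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

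\begin{abstract}
Pinkall showed that minimizing the Willmore energy among Hopf tori of a given conformal type amounts to minimizing the bending energy among closed curves in $\Sph^2$ of given length and enclosed area. We solve this problem for all lengths and areas and in both regular homotopy classes. The minimizer is a covered circle or a ring with $n$ lobes, where $n$ is given by an elementary formula. It is unique unless $n=1$, in which case there are at most two. The proof rests on an extremal problem for entire functions of exponential type.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Pinkall}, Pinkall studied the tori in $\Sph^3$ which are preimages of closed curves $\gamma$ in the unit sphere $\Sph^2$ under the Hopf map. If $\gamma$ has length $L$, encloses the area $A$ and has geodesic curvature $\kappa$, then its \emph{Hopf torus} has conformal modulus $(A+\I L)/4\pi$ and Willmore energy $\pi(L+\En[\gamma])$, where
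\[
\En[\gamma]=\int_\gamma\kappa^2\dd s .
\]
Every conformal type occurs in this way. For these tori, the conformally constrained Willmore problem is therefore the following question: \emph{which closed curves in $\Sph^2$ have the least bending energy for given length and area?} This is also the spherical form of L\'evy's problem \cite{Levy} of an elastic ring under pressure. For the planar problem see \cite{TO,WT}.

The critical points are well understood. Langer and Singer \cite{LS} described the closed elastic curves in $\Sph^2$. Bohle, Peters and Pinkall \cite{BPP} showed that a Hopf torus is constrained Willmore exactly when its profile is critical for $\En$ with length and area fixed. Heller \cite{Heller} expressed all such curves and their closing conditions in terms of Weierstrass functions, and showed that they realize every conformal type. The second variation has been studied at circles by Arroyo, Garay and Menc\'ia \cite{AGM}. Guven, M\"uller and V\'azquez-Montejo \cite{GMV} studied it, partly numerically, at non-circular curves with only the length fixed. In a different direction, Ndiaye and Sch\"atzle \cite{NS} and Heller and Ndiaye \cite{HN} identified minimizers among all tori for conformal types close to the square one. As far as we know, it has not been determined which of the closed critical curves minimize $\En$ for a general length and area.

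In this article we determine them. A closed immersed curve in $\Sph^2$ lies in one of two regular homotopy classes, which we label by a \emph{parity} $\eps=\pm1$. Simple curves have parity $-1$, and an $m$-fold circle has parity $(-1)^m$. The enclosed area is defined modulo $4\pi$ and changes sign under reflections. So we fix
\begin{equation}\label{range}
A\in[0,2\pi],\qquad L>\sqrt{A(4\pi-A)},\qquad \eps=\pm1,
\end{equation}
and let $\Cl=\Cl(L,A,\eps)$ be the set of closed unit speed curves of class $H^2$ with length $L$, area $\pm A$ modulo $4\pi$ and parity $\eps$. By the isoperimetric inequality (see \cite{Weiner,Montgomery}), the only curves left out by \eqref{range} are simple circles. Set
\[
\theta=\begin{cases}2\pi-A&\text{if }\eps=-1,\\ A&\text{if }\eps=1,\end{cases}
\qquad\qquad \rho=\sqrt{L^2+\theta^2}.
\]
Curves are counted up to isometries of $\Sph^2$ and the choice of initial point.

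\begin{thm}\label{MainThm}
The energy $\En$ attains its minimum on $\Cl$. If $\rho=2\pi m$ for an integer $m$ with $(-1)^m=\eps$, then the only minimizer is an $m$-fold circle. Otherwise, let $n\geq1$ be the integer determined by
\begin{equation}\label{ndef}
(-1)^{n+1}=\eps\qquad\text{and}\qquad |\rho-2\pi n|<2\pi .
\end{equation}
\begin{enumerate}
\item If $n\geq2$, then there is exactly one minimizer. Its curvature has least period $L/n$ and exactly $2n$ critical points, and it is invariant under a dihedral group of order $2n$.
\item If $n=1$, then there are at most two minimizers. Each of them is a doubly covered circle or has curvature of least period $L$.
\end{enumerate}
\end{thm}

For $n\geq 2$ the minimal energy is found from three equations between elliptic integrals. Given $b,c,h\in\Real$, put
\begin{equation}\label{PR}
P(x)=h+2bx+cx^2-\tfrac14x^4,\qquad R(\zeta)=\zeta\big((\zeta+c)^2+h\big)+b^2 .
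\end{equation}
We call $(b,c,h)$ a \emph{single well} if $P$ has two real roots $x_-<x_+$ and two non-real roots. In this case $R$ has exactly one real root $\zeta_0$, and $\zeta_0\leq0$.

\begin{thm}\label{ExplicitThm}
Suppose that \eqref{ndef} holds with $n\geq2$. For a single well set
\[
\En_0=2n\int_{x_-}^{x_+}\frac{x^2\dd x}{\sqrt{P(x)}},\qquad a=\frac{\En_0}{2L}-c .
\]
There is exactly one single well with $b\geq 0$ for which
\[
\int_{x_-}^{x_+}\frac{\mathrm dx}{\sqrt{P(x)}}=\frac{L}{2n},\qquad
\int_{\zeta_0}^{0}\frac{a-t}{\sqrt{R(t)}}\dd t=\frac{2\theta}{L},\qquad
\int_{\zeta_0}^{1}\frac{a-t}{\sqrt{R(t)}}\dd t=\frac{4\pi(n-1)}{L}.
\]
For this well, every $\gamma\in\Cl$ satisfies $\En[\gamma]\geq\En_0$. Equality holds for the curve whose curvature is the non-constant periodic solution of $\kappa''=\frac12P'(\kappa)$ with $(\kappa')^2=P(\kappa)$.
\end{thm}

For all $n$, Propositions \ref{SuffProp} and \ref{NecProp} give a necessary and sufficient condition for a critical curve to be a minimizer. The consequence for Hopf tori is recorded in Appendix \ref{AppHopf}. The minimizers need not be embedded, and we make no claim about tori that are not Hopf tori.

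We do not compare the critical curves with one another. Instead we use the Floquet discriminant $\Delta$ of the Frenet equations, which is known to encode the closing of a curve; see \cite{GS}. It is an entire function, bounded by one on a half-line. The closing condition, the area constraint and the energy are all affine in $\Delta$, and this leads to an extremal problem of Bernstein type \cite[Chapter 11]{Boas}. A related use of bounded polynomials occurs in the design of composite pulses \cite{LYC}.

\section{Preliminaries}
Identify $\Real^3$ with the imaginary quaternions, with basis $\ii,\jj,\kk$. The complex unit $\I$ commutes with these. Complex quaternions are viewed as $2\times2$ matrices, and $\re$ of a quaternion denotes its scalar part, which is half the trace. For $\kappa\in L^2(0,L)$ and $\lambda\in\CC$, let $q=q(s,\lambda)$ solve
\begin{equation}\label{frame}
q'=\tfrac12\,q\,(\lambda\kk+\kappa\ii),\qquad q(0,\lambda)=1,
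\end{equation}
and set $M(\lambda)=q(L,\lambda)$. For real $\lambda$ these are unit quaternions. At $\lambda=1$ the vectors $\gamma=q\ii q^{-1}$, $T=q\jj q^{-1}$ and $N=q\kk q^{-1}$ satisfy
\[
\gamma'=T,\qquad T'=-\gamma+\kappa N,\qquad N'=-\kappa T .
\]
Thus $\gamma$ is the unit speed curve with geodesic curvature $\kappa$, and we do not distinguish between $\gamma$ and $\kappa$. The curve is closed, with parity $\eps$, exactly when $M(1)=\eps$.

Write $\Theta=\int_0^L\kappa\dd s$. By the Gauss--Bonnet formula, the area of a closed curve is congruent modulo $4\pi$ to $2\pi-\Theta$ if $\eps=-1$, and to $-\Theta$ if $\eps=1$. Hence
\begin{equation}\label{class}
\Cl=\left\{\kappa\in L^2(0,L): M(1)=\eps,\ \cos\tfrac\Theta2=\cos\tfrac\theta2\right\}.
\end{equation}
As $\theta\in[0,2\pi]$, every $\kappa\in\Cl$ has $|\Theta|\geq\theta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
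\En[\kappa]\geq\theta^2/L,\quad\text{with equality only if }\kappa\equiv\pm\theta/L .
\end{equation}

\begin{lem}\label{ExistLem}
The set $\Cl$ is not empty, and $\En$ attains its minimum on it.
\end{lem}
\begin{proof}
An oriented circle of area $t\in(0,4\pi)$ has length $\sqrt{t(4\pi-t)}$. Circles with a common oriented tangent may be traversed one after another. Their areas then add, and each one changes the parity. For $t\in(0,2\pi)$, join circles of areas $A+t$ and $4\pi-t$ to $r$ pairs of circles of areas $t$ and $4\pi-t$. If $\eps=-1$, replace the second circle by two circles of area $4\pi-t/2$. The result has area $A$ and parity $\eps$. Its length tends to $\sqrt{A(4\pi-A)}$ as $t\to0$, and exceeds $L$ at $t=\pi$ if $r$ is large. So the length is $L$ for some $t$.

If $\kappa_j\to\kappa$ weakly in $L^2$, then the solutions of \eqref{frame} at $\lambda=1$ converge uniformly by the Arzel\`a--Ascoli theorem. Hence $\Cl$ is weakly sequentially closed, and the direct method applies.
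\end{proof}

For $k\in\mathbb N$ set $r_k=(2k+1)\pi/L$. On the circles $|\lambda|=r_k$ we have
\begin{equation}\label{sine}
|\sin(L\lambda/2)|\geq c_0\,e^{L|\im\lambda|/2},
\end{equation}
with $c_0>0$ independent of $k$. We will use the following standard fact twice.

\begin{lem}\label{FracLem}
Let $G$ be meromorphic on $\CC$, with $\sup_{|\zeta|=r_k^2}|G|\to0$ as $k\to\infty$. Suppose that its poles $z$ are simple, lie in $[0,\infty)$ and have residues $g_z>0$. Then
\[
G(\zeta)=\sum_z\frac{g_z}{\zeta-z}\qquad\text{and}\qquad\lim_{\zeta\to-\infty}\zeta G(\zeta)=\sum_zg_z .
\]
If $G\not\equiv0$, then $G<0$ to the left of the first pole, and $G'<0$ at all real points other than the poles.
\end{lem}
\begin{proof}
The expansion follows from the residue theorem on the discs $|\zeta|\leq r_k^2$. Taking $\zeta=-1$ gives $\sum g_z/(1+z)<\infty$, so the series may be differentiated term by term. The limit follows by monotone convergence.
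\end{proof}

\section{The discriminant and its symmetries}
\subsection{The discriminant}
Conjugating \eqref{frame} by $\ii$ gives $M(-\lambda)=\ii M(\lambda)\ii^{-1}$. So the scalar part of $M$ is even in $\lambda$, and its $\jj$-component is odd. We always write $\zeta=\lambda^2$, and define the \emph{discriminant} of $\kappa$ to be the entire function
\[
\Delta(\zeta)=\re M(\lambda).
\]
Primes on functions of $\zeta$ denote derivatives with respect to $\zeta$. Clearly
\begin{equation}\label{bounded}
-1\leq\Delta(\zeta)\leq1\qquad\text{for }\zeta\geq0 .
\end{equation}
We have $M(0)=e^{\Theta\ii/2}$, and a unit quaternion with scalar part $\eps$ equals $\eps$. Therefore \eqref{class} becomes
\begin{equation}\label{linear}
\kappa\in\Cl\iff\Delta(0)=\cos\tfrac\theta2\ \text{ and }\ \Delta(1)=\eps .
\end{equation}
The energy is also determined by $\Delta$, as the next lemma shows. Its proof is given in Appendix \ref{AppAsym}.

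\begin{lem}\label{AsymLem}
For $\kappa\in L^2(0,L)$ we have $|\Delta(\lambda^2)|\leq e^{L|\im\lambda|/2}$ and
\begin{equation}\label{energy}
\Delta(-y^2)=\tfrac12e^{Ly/2}\Big(1-\frac{\En[\kappa]}{4y}+o(y^{-1})\Big)\qquad\text{as }y\to\infty .
\end{equation}
If $\kappa$ is smooth, then $M(\lambda)=e^{L\lambda\kk/2}+O(|\lambda|^{-1}e^{L|\im\lambda|/2})$ as $|\lambda|\to\infty$.
\end{lem}

In particular, any $\kappa$ with the same discriminant as a minimizer is a minimizer.

We also need the adjoint form of \eqref{frame}. The vectors $X=q^{-1}X(0)q$, with $X(0)\in\CC^3$, are the solutions $X=x\ii+v\jj+w\kk$ of
\begin{equation}\label{adjX}
x'=\lambda v,\qquad v'=\kappa w-\lambda x,\qquad w'=-\kappa v .
\end{equation}
Dot and cross products are extended complex bilinearly. Dot products of solutions are constant, and cross products of solutions are solutions. For $\lambda\neq0$ the substitution $u=\lambda x$ turns \eqref{adjX} into
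\begin{equation}\label{adj}
u'=\zeta v,\qquad v'=\kappa w-u,\qquad w'=-\kappa v .
\end{equation}
If $\lambda\neq0$ and $M(\lambda)=\pm1$, then all solutions of these systems are $L$-periodic.

\subsection{Isospectral symmetries}
The following is the B\"acklund transformation of the modified KdV equation \cite{Wadati}.

\begin{lem}\label{BackLem}
Let $\kappa$ be smooth and $L$-periodic, and suppose that $M(\I\nu)=\pm1$ for some $\nu>0$. Then, for every real solution $\alpha$ of $\alpha'=\kappa-\nu\sin\alpha$, the function $\tilde\kappa=\kappa-2\nu\sin\alpha$ has the same discriminant as $\kappa$.
\end{lem}
\begin{proof}
If $r=\exp(\nu\int_0^s\cos\alpha)$, then $(u,v,w)=r(-\nu,\cos\alpha,-\sin\alpha)$ solves \eqref{adj} with $\zeta=-\nu^2$. This solution is periodic, and so $\alpha$ is $L$-periodic modulo $2\pi$. Put $B=\lambda+\nu(\jj\sin\alpha+\kk\cos\alpha)$. Comparing powers of $\lambda$ shows that
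\[
2B'=B(\lambda\kk+\tilde\kappa\ii)-(\lambda\kk+\kappa\ii)B .
\]
Hence, for real $\lambda$, the solution of \eqref{frame} for $\tilde\kappa$ is $B(0)^{-1}qB$. As $B(L)=B(0)$, its value at $L$ is conjugate to $M$.
\end{proof}

\subsection{The discriminant of a critical curve}
Throughout this subsection $\kappa$ is a non-constant $L$-periodic solution of
\begin{equation}\label{EL}
\kappa''+\tfrac12\kappa^3-c\kappa=b .
\end{equation}
We do not assume that the curve is closed. For some $h$ we have $(\kappa')^2=P(\kappa)$, with $P$ as in \eqref{PR}. So $\kappa$ oscillates between two consecutive simple roots of $P$, and it is even about each of its critical points. Let $L/n$ be its least period. A shift of the parameter conjugates $M$, and so we may assume that $\kappa'(0)\neq0$.

The polynomial $-64R(-t/4)$ is the resolvent cubic of $-4P$, so these two polynomials have the same algebraic discriminant. Hence $R$ has a multiple root exactly when $P$ does, and $R$ has non-real roots exactly when $(b,c,h)$ is a single well. Set
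\[
\omega=\zeta+c-\tfrac12\kappa^2,\qquad V=(\zeta\kappa-b)\ii+\lambda\kappa'\jj+\lambda\omega\kk,\qquad a=\frac{\En[\kappa]}{2L}-c .
\]
One checks from \eqref{EL} that $V$ solves \eqref{adjX}, and that
\begin{equation}\label{VR}
V\cdot V=R(\zeta),\qquad\int_0^L\omega\dd s=L(\zeta-a).
\end{equation}
In particular $R>0$ on $(0,\infty)$. Let $\zeta_0\leq0$ be the largest real root of $R$.

\begin{lem}\label{SLem}
There is an entire function $S(\zeta)$, real on $\Real$, with $M=\Delta+SV(0)$. It satisfies
\begin{gather}
\Delta^2+S^2R=1,\qquad \Delta'=-\tfrac L4(\zeta-a)S,\label{S1}\\
2S'R+SR'=\tfrac L2(\zeta-a)\Delta,\label{S2}\\
\lambda^3S(\lambda^2)=\sin(L\lambda/2)+O(|\lambda|^{-1}e^{L|\im\lambda|/2}).\label{S3}
\end{gather}
For large $k$, it has exactly $k-1$ zeros in $|\zeta|<r_k^2$, counted with multiplicity.
\end{lem}
\begin{proof}
Since $qVq^{-1}$ is constant and $V$ is periodic, $M$ commutes with $V(0)$. For real $\lambda\neq0$ we have $V(0)\neq0$, and so $M=\Delta+SV(0)$. Here $S$ is the $\jj$-component of $M$ divided by $\lambda\kappa'(0)$, which is an entire function of $\zeta$. The identity extends to all $\lambda$, and taking norms gives the first part of \eqref{S1}.

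Next, $\partial_\lambda M=\frac12\big(\int_0^Lq\kk q^{-1}\dd s\big)M$ and $q^{-1}Mq=\Delta+SV$. Hence
\[
2\lambda\Delta'=\tfrac12\int_0^L\re\big(\kk(\Delta+SV)\big)\dd s=-\tfrac12\lambda S\int_0^L\omega\dd s,
\]
which is the second part. Differentiating the first part now gives \eqref{S2}. The $\kk$-component of $M$ is $\lambda\omega(0)S$, so \eqref{S3} follows from Lemma \ref{AsymLem}. By \eqref{sine} and Rouch\'e's theorem, $\lambda^3S(\lambda^2)$ has $2k+1$ zeros in $|\lambda|<r_k$. This proves the last claim.
\end{proof}

By \eqref{S1} there is an analytic function $p$ on $(\zeta_0,\infty)$, continuous up to $\zeta_0$, with
\begin{equation}\label{pdef}
\cos p=\Delta,\qquad\sin p=S\sqrt R,\qquad p'=\frac{L(\zeta-a)}{4\sqrt R}.
\end{equation}
Lemma \ref{AsymLem} and \eqref{S3} allow us to normalize it by $p-\frac12L\sqrt\zeta\to0$ as $\zeta\to\infty$. Integrating $p'$ then gives
\begin{equation}\label{pasym}
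p(\zeta)=\frac{L\sqrt\zeta}{2}+\frac{\En[\kappa]}{4\sqrt\zeta}+O(\zeta^{-3/2}).
\end{equation}
The zeros of $S$ in $(\zeta_0,\infty)$ are the points where $p\in\pi\ZZ$. They are simple, except that a zero at $a$ is double. We write $M_1,\Delta_1,S_1,p_1$ for the same objects formed with the least period $L/n$ in place of $L$. Then $M=M_1^n$ and $p=np_1$.

\begin{lem}\label{CountLem}
Suppose that $(b,c,h)$ is a single well. Then $p(\zeta_0)=2\pi n$. Let $j$ be the number of multiples of $\pi$ in $[\min p,2\pi n)$. For large $k$, the number of zeros of $S$ in $(\zeta_0,r_k^2)$ is $k-2n+2j+1$ if $a>\zeta_0$, and $k-2n$ if $a\leq\zeta_0$.
\end{lem}
\begin{proof}
The single wells form a connected set, since they are parameterized by $x_-<x_+$ and the positive imaginary part of a non-real root. Each of them determines a periodic solution, and its least period $\ell$ and the numbers $a$ and $\zeta_0$ vary continuously. Hence so does
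\[
p_1(\zeta_0)=\frac\ell4\int_0^\infty\Big(\frac1{\sqrt t}-\frac{\zeta_0+t-a}{\sqrt{R(\zeta_0+t)}}\Big)\dd t .
\]
By \eqref{pdef} this number lies in $\pi\ZZ$, and so it is constant.

To evaluate it, take $b=0$ and $c=-1$, and let $h\downarrow0$. Then $\zeta_0=0$, $\ell\to2\pi$ and $1\leq a\leq1+h/2$. The integrand is
\[
t^{-1/2}\Big(1-\frac{t-a}{\sqrt{(t-1)^2+h}}\Big).
\]
It is dominated by a multiple of $t^{-1/2}(1+t)^{-1}$, and it tends to $2t^{-1/2}$ for $t<1$ and to $0$ for $t>1$. Hence $p_1(\zeta_0)=2\pi$.

The count follows because $p$ decreases to the left of $a$, increases to the right of $a$, and satisfies $k\pi<p(r_k^2)<(k+1)\pi$ for large $k$.
\end{proof}

\section{Deriving the sharp estimates}
To prove Theorem \ref{MainThm} we single out a condition on the zeros of $S$. We show that it is sufficient for minimality, then that it is necessary, and finally that it determines the number of lobes. Note that $S(1)=0$ when the curve is closed.

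\begin{defn}
A curve $\kappa\in\Cl$ is \emph{extremal} if it is a non-constant $L$-periodic solution of \eqref{EL} and every zero $z\neq1$ of $S$ satisfies
\begin{equation}\label{star}
z\in[0,\infty)\qquad\text{and}\qquad(z-1)(z-a)>0 .
\end{equation}
\end{defn}

If $\kappa$ is extremal and $S(0)=0$, then $a>0$. In that case \eqref{S2} gives $b^2=R(0)\neq0$, so $\zeta_0<0$. Hence
\begin{equation}\label{nozero}
S\neq0\ \text{ on }(-\infty,\zeta_0]\ \text{ for every extremal curve.}
\end{equation}

\begin{prop}\label{SuffProp}
If $\kappa$ is extremal and $\tilde\kappa\in\Cl$, then $\En[\tilde\kappa]\geq\En[\kappa]$, with equality if and only if $\kappa$ and $\tilde\kappa$ have the same discriminant.
\end{prop}
\begin{proof}
Let $\tilde\Delta$ be the discriminant of $\tilde\kappa$, and set
\[
G=\frac{\Delta-\tilde\Delta}{\zeta(\zeta-1)S}.
\]
By Lemma \ref{AsymLem}, \eqref{sine} and \eqref{S3}, we have $G=O(r_k^{-1})$ on $|\zeta|=r_k^2$. By \eqref{linear} and \eqref{bounded}, the numerator vanishes at $0$ and vanishes to second order at $1$. So the poles of $G$ are among the zeros $z$ of $S$. At such a zero $\Delta(z)=\pm1$, and \eqref{S2} gives
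\[
4R(z)S'(z)=L(z-a)\Delta(z).
\]
If $z\neq0,1$, then $z\neq a$, so $z$ is a simple zero. By \eqref{star} and \eqref{bounded} the residue is
\[
\frac{4R(z)\big(1-\Delta(z)\tilde\Delta(z)\big)}{Lz(z-1)(z-a)}\geq0 .
\]

Let $z=1$. If $a\neq1$, the zero is simple and $G$ has no pole. If $a=1$, then differentiating \eqref{S2} gives $4R(1)S''(1)=L\eps$, while $\Delta''(1)=0$ by \eqref{S1}. The pole is then at most simple, with residue $-4R(1)\eps\tilde\Delta''(1)/L$. This is non-negative because $\eps\tilde\Delta$ has a maximum at $1$.

Let $z=0$. Then $a>0$, the zero is simple and $\Delta'(0)=0$. The pole is at most simple, with residue $-4b^2\tilde\Delta(0)\tilde\Delta'(0)/(La)$. This is non-negative by \eqref{bounded}, because $\tilde\Delta(0)=\pm1$.

Thus Lemma \ref{FracLem} applies. By \eqref{S3}, $S(-y^2)\sim-\frac12y^{-3}e^{Ly/2}$, and so \eqref{energy} gives
\[
\En[\tilde\kappa]-\En[\kappa]=4\lim_{\zeta\to-\infty}\zeta G(\zeta)=4\sum_zg_z\geq0 .
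\]
Equality holds exactly when $G\equiv0$.
\end{proof}

For the converse we need the first and second variations.

\begin{lem}\label{VarLem}
A non-constant minimizer $\kappa$ is a smooth $L$-periodic solution of \eqref{EL} for some $b$ and $c$, and the vector
\[
J=(\kappa-b)\gamma+\kappa'T+(1+c-\tfrac12\kappa^2)N
\]
is constant. Let $\mathcal T$ be the space of $\phi\in L^2(0,L)$ with $\int\phi=0$ and $\int\phi\gamma=0$. For $\phi\in\mathcal T$ let $\Phi$ be any primitive of $\phi\gamma$. Then the symmetric form
\[
Q(\phi,\tilde\phi)=\int_0^L\tilde\phi\,\big(\phi-J\cdot(\Phi\times\gamma)\big)\dd s
\]
is positive semi-definite on $\mathcal T$.
\end{lem}
\begin{proof}
If $\kappa$ is replaced by $\kappa+\eta$, then $M(1)$ is multiplied on the left by
\begin{equation}\label{expand}
1+\frac12\int_0^L\eta\gamma\dd s+\frac14\iint_{s<s'}\eta(s)\eta(s')\gamma(s)\gamma(s')\dd s\dd s'+O(\|\eta\|_{L^2}^3).
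\end{equation}
Since $\gamma$ is not a circle, its three coordinates and the constant $1$ are linearly independent. So the vector part of $M(1)$ and $\Theta$ together define a submersion at $\kappa$. Its level set near $\kappa$ lies in $\Cl$ and has tangent space $\mathcal T$. By the multiplier rule, $\kappa=J\cdot\gamma+b$ for some $J\in\Real^3$ and $b\in\Real$. The Frenet equations now show that $\kappa$ is smooth and periodic, that $J\cdot T=\kappa'$, and that $J\cdot N+\frac12\kappa^2$ is a constant, which we call $1+c$. Differentiating $J\cdot T$ gives \eqref{EL}.

Given $\phi\in\mathcal T$, take a path $\kappa+t\phi+t^2\psi+O(t^3)$ in the level set. Then $\int\psi=0$, and the vector part of \eqref{expand} gives $2\int\psi\gamma=-\int\Phi\times\Phi'$. The coefficient of $t^2$ in the energy is therefore
\[
\int_0^L(\phi^2+2\kappa\psi)\dd s=\int_0^L\big(\phi^2-J\cdot(\Phi\times\Phi')\big)\dd s=Q(\phi,\phi),
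\]
and it must be non-negative. Symmetry follows by integration by parts.
\end{proof}

The zeros of $S$ supply test functions for $Q$, which we extend complex bilinearly. Let $(u,v,w)$ be an $L$-periodic solution of \eqref{adj} with $\int v=0$. The last condition is automatic if $\zeta\neq0$. The vector $\Phi=u\gamma+vT+wN$ satisfies $\Phi'=(\zeta-1)v\gamma$. Hence $\phi=(\zeta-1)v$ lies in the complexification of $\mathcal T$, and the formula for $J$ gives
\begin{equation}\label{Qf}
Q(\phi,\tilde\phi)=\int_0^L\tilde\phi f\dd s,\qquad\text{where }f=v\omega-w\kappa' .
\end{equation}
The next lemma handles the cases in which $Q(\phi,\phi)$ vanishes.

\begin{lem}\label{KerLem}
Let $\kappa$ be a non-constant solution of \eqref{EL} and let $\zeta\neq1$. Suppose that $(\zeta f,f',\hat w)$ solves \eqref{adj}, and that $f=\beta+e\cdot\gamma$ for some $\beta\in\Real$ and $e\in\Real^3$. Then $(\zeta f,f',\hat w)$ is a constant multiple of $(\zeta\kappa-b,\kappa',\omega)$.
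\end{lem}
\begin{proof}
We have $f'=e\cdot T$, so $\hat w-e\cdot N$ is a constant $\delta$. Comparing $f''=\kappa\hat w-\zeta f$ with $f''=\kappa\,e\cdot N-e\cdot\gamma$ gives $(1-\zeta)f=\beta-\delta\kappa$. Hence $f'=\mu\kappa'$ for a constant $\mu$. Subtracting $\mu(\zeta\kappa-b,\kappa',\omega)$ leaves a solution of \eqref{adj} with $v=0$. For this solution $u$ and $w$ are constant and $u=\kappa w$, so it vanishes.
\end{proof}

\begin{prop}\label{NecProp}
Every non-constant minimizer is extremal.
\end{prop}
\begin{proof}
Let $\kappa$ be a non-constant minimizer and let $z\neq1$ be a zero of $S$. Unless stated otherwise, all quantities are evaluated at $\zeta=\lambda^2=z$.

Suppose first that $z\neq0$. Let $X=x\ii+v\jj+w\kk$ be a solution of \eqref{adjX} with $X\cdot V=0$, and let $\phi$ and $f$ be as in \eqref{Qf}. The solution $\hat X=X\times V$ has the form $\lambda f\ii+f'\jj+\hat w\kk$. Both $X$ and $\hat X$ are periodic. The $\kk$-component of the identity $X\times\hat X=-(X\cdot X)V$ reads
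\[
xf'-\lambda vf=-(X\cdot X)\lambda\omega .
\]
Also $\int xf'=-\lambda\int vf$, by integration by parts. Hence \eqref{VR} and \eqref{Qf} give
\begin{equation}\label{Qvalue}
Q(\phi,\phi)=\tfrac L2(z-1)(z-a)\,X\cdot X .
\end{equation}

\emph{Step 1: $z$ is real.} Suppose not. Then $z\neq a$, so $V\cdot V=R(z)\neq0$ by \eqref{S2}. The dot product is thus non-degenerate on $V(0)^\perp$, and we may choose $X$ so that $Q(\phi,\phi)=-1$.

For periodic solutions of \eqref{adj} with parameters $\zeta\neq\tilde\zeta$ we have
\[
(v\tilde v+w\tilde w)'=-u\tilde v-\tilde uv,\qquad(u\tilde u)'=\zeta\tilde uv+\tilde\zeta u\tilde v,
\]
and therefore $\int u\tilde v=0$. Apply this to $(zf,f',\hat w)$ and the complex conjugate of $(\lambda x,v,w)$. It gives $Q(\phi,\bar\phi)=0$. So $Q(\phi+\bar\phi,\phi+\bar\phi)=-2$, which contradicts Lemma \ref{VarLem}.

\emph{Step 2: if $z>0$, then $(z-1)(z-a)>0$.} Take $X$ real and of unit length. By \eqref{Qvalue}, $(z-1)(z-a)\geq0$. If equality holds, then $\phi$ lies in the kernel of the semi-definite form $Q$. By \eqref{Qf}, $f$ is then orthogonal to $\mathcal T$, that is, $f=\beta+e\cdot\gamma$. Lemma \ref{KerLem} shows that $\hat X$ is a multiple of $V$. This is impossible, because $\hat X$ is a non-zero real vector orthogonal to $V$.

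\emph{Step 3: $z$ is not negative.} Suppose that $z=-\nu^2$. For each initial value $\alpha_0=\alpha(0)$, Lemma \ref{BackLem} gives a minimizer $\tilde\kappa$ with discriminant $\Delta$ and with
\[
\tilde\kappa(0)=\kappa(0)-2\nu\sin\alpha_0,\qquad
\tilde\kappa'(0)=\kappa'(0)-2\nu\cos\alpha_0\,\big(\kappa(0)-\nu\sin\alpha_0\big).
\]
If $\tilde\kappa$ is constant, then $\tilde\kappa(0)^2=\En[\kappa]/L$. This holds for only finitely many $\alpha_0$ modulo $2\pi$. Otherwise Lemma \ref{VarLem} gives $(\tilde\kappa')^2=\tilde P(\tilde\kappa)$, and by \eqref{S1} the associated cubic $\tilde R$ divides $1-\Delta^2$. There are countably many such cubics, and each one determines $\tilde P$ up to the sign of $\tilde b$.

For fixed $\tilde P$, the expression $\tilde\kappa'(0)^2-\tilde P(\tilde\kappa(0))$ is a trigonometric polynomial in $\alpha_0$. Its odd part under $\alpha_0\mapsto\pi-\alpha_0$ is
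\[
-4\nu\kappa'(0)\cos\alpha_0\,\big(\kappa(0)-\nu\sin\alpha_0\big),
\]
which is not identically zero. So the polynomial has finitely many zeros modulo $2\pi$. Only countably many $\alpha_0$ are therefore possible, which is a contradiction.

\emph{Step 4: if $z=0$ and $b\neq0$, then $a>0$.} Here $\cos(\Theta/2)=\Delta(0)=\pm1$. So, with $\vartheta=\int_0^s\kappa$, the solution $(u,v,w)=(0,\cos\vartheta,-\sin\vartheta)$ of \eqref{adj} is periodic. Let $f$ be as in \eqref{Qf}, and set $g=v\kappa'+w\omega$. Then
\[
f'=-bw,\qquad g'=bv,\qquad vf+wg=\omega,\qquad(fg)'=b(vf-wg).
\]
Hence $\int v=0$ and $2\int vf=\int\omega=-La$. For $\phi=-v$ we obtain $Q(\phi,\phi)=La/2$, so $a\geq0$. If $a=0$, then as in Step 2 we may apply Lemma \ref{KerLem} to the solution $(0,-bw,bv)$. This non-zero solution would be a multiple of $(-b,\kappa',\omega)$, which is absurd.

\emph{Step 5: the case $z=0$ and $b=0$ does not occur.} In this case $a=0$ by \eqref{S2}. If $\kappa$ had no zero, then dividing \eqref{EL} by $\kappa$ and integrating would give $La=-\int(\kappa'/\kappa)^2<0$. So $\kappa$ has a zero. It follows that $h>0$, and that $(0,c,h)$ is a single well with $\zeta_0=0$.

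By \eqref{pdef}, the zero of $S$ at $0$ is simple. By Steps 1 and 3, all its other zeros are positive. Lemmas \ref{SLem} and \ref{CountLem} then give $k-1=1+(k-2n)$, so $n=1$. The function $p$ increases from $p(0)=2\pi$, and by Step 2 there is no zero of $S$ in $(0,1)$. Hence $p(1)=3\pi$ and $\eps=-1$.

We now cut the curve in half and double one half, as in the symmetrization argument of \cite[\S4]{BM}. Place the origin at a maximum of $\kappa$. Since $P$ is even,
\[
\kappa(s+L/2)=-\kappa(s)\qquad\text{and}\qquad\int_0^{L/2}\kappa\dd s=0 .
\]
With $\xi=q(L/2,1)$ we have $-1=M(1)=\xi\,\kk\xi\kk^{-1}$. So $\xi$ is conjugate to $-\xi^{-1}$, which means that $\re\xi=0$ and $\xi^2=-1$. Therefore the $L/2$-periodic extension of $\kappa|_{[0,L/2)}$ lies in $\Cl$ and is a minimizer. It is non-constant and has a jump, which contradicts Lemma \ref{VarLem}.
\end{proof}

It remains to count the lobes of an extremal curve.

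\begin{lem}\label{ValueLem}
Let $\kappa$ be extremal, with least period $L/n$. Then $p(1)=(n+1)\pi$. If $n\geq2$, then $(b,c,h)$ is a single well and $p(0)=2\pi n-\theta/2$.
\end{lem}
\begin{proof}
By \eqref{nozero}, all zeros of $S$ lie in $(\zeta_0,\infty)$. By \eqref{star}, the closed interval between $1$ and $a$ contains no zero other than $1$.

Suppose first that $(b,c,h)$ is a single well. Comparing Lemmas \ref{SLem} and \ref{CountLem} gives $a>\zeta_0$ and $j=n-1$. So the least multiple of $\pi$ taken by $p$ is $(n+1)\pi$, and this must be $p(1)$. Moreover, $p$ initially decreases from $2\pi n$ and avoids $\pi\ZZ$ on $(\zeta_0,0)$. Hence $(2n-1)\pi\leq p(0)\leq2\pi n$. Since $\cos p(0)=\cos(\theta/2)$, we get $p(0)=2\pi n-\theta/2$.

Suppose now that all roots of $R$ are real. Then $1-\Delta_1^2$ has three zeros in $(-\infty,\zeta_0]$, counted with multiplicity. By Rolle's theorem $\Delta_1'$ vanishes somewhere in this interval. Every zero of $S_1$ is a zero of $S$, so \eqref{S1} and \eqref{nozero} show that $a\leq\zeta_0$, and that $a$ is the only zero of $\Delta_1'$ in the interval and is simple. Hence $\Delta_1-1$ has at most two zeros there, and $\Delta_1$ must take the value $-1$.

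Since $\Delta_1\to\infty$ as $\zeta\to-\infty$, if $n\geq2$ there is a $\zeta<0$ with $\Delta_1(\zeta)=\cos(\pi/n)$. At this point $M=M_1^n=-1$, so $S=0$, which is impossible. Hence $n=1$. Finally, $p$ is increasing and $S$ has $k-1$ zeros in $(\zeta_0,r_k^2)$. These are therefore the points where $p=2\pi,\dots,k\pi$, and the first of them is $1$.
\end{proof}

\begin{prop}\label{LobeProp}
If $\kappa$ is extremal, with least period $L/n$, then $n$ satisfies \eqref{ndef}.
\end{prop}
\begin{proof}
By Lemma \ref{ValueLem}, $\eps=\cos p(1)=(-1)^{n+1}$. For the inequality we compare $\Delta$ with the discriminant $C$ of the constant $\theta/L$. This is the entire function
\[
C=\cos\sigma,\qquad\text{where }\sigma(\zeta)=\tfrac12\sqrt{L^2\zeta+\theta^2}.
\]
Note that $\sigma(1)=\rho/2$. Set
\[
F=\frac{\Delta-C}{\zeta C'},\qquad\text{where }C'=-\frac{L^2\sin\sigma}{8\sigma}.
\]
Then $F=O(r_k^{-1})$ on $|\zeta|=r_k^2$, and $F\not\equiv0$ by \eqref{CS} and \eqref{energy}.

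The zeros of $C'$ are simple, and they are non-negative because $\theta\leq2\pi$. At a positive zero the residue of $F$ is $(1-C\Delta)/(\zeta(\sigma')^2)\geq0$. As $\Delta(0)=C(0)$, there is no pole at $0$ if $\theta<2\pi$. If $\theta=2\pi$, then $\Delta(0)=-1$, and the pole at $0$ is at most simple, with residue $\Delta'(0)/C''(0)\geq0$. Thus Lemma \ref{FracLem} applies to $F$.

Consider a point $\zeta>0$ at which $p\equiv\pm\sigma$ modulo $2\pi$. At this point $F=0$ and
\[
F'=\frac1\zeta\Big(\pm\frac{p'}{\sigma'}-1\Big)\quad\text{if }C'\neq0,\qquad
F'=\frac1{2\zeta}\Big(\frac{(p')^2}{(\sigma')^2}-1\Big)\quad\text{if }C'=0 .
\]
As $F'<0$, we get $\pm p'<\sigma'$ in both cases. So, on $(0,\infty)$, the function $p-\sigma$ meets $2\pi\ZZ$ only with negative derivative, and $p+\sigma$ meets it only with positive derivative.

By \eqref{pasym} and \eqref{CS}, $p-\sigma>0$ for large $\zeta$. Hence $p-\sigma>0$ on all of $(0,\infty)$. At $\zeta=1$ this says that $\rho<2\pi(n+1)$.

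The lower bound is trivial for $n=1$, so let $n\geq2$. Then $p(0)+\sigma(0)=2\pi n$ by Lemma \ref{ValueLem}. We claim that $p+\sigma>2\pi n$ for small $\zeta>0$. If $\theta<2\pi$, then $F<0$ and $C'<0$ near $0$. So $\cos p>\cos\sigma$, and hence $|p-2\pi n|<\sigma$. If $\theta=2\pi$, then $p(0)\neq p(\zeta_0)$, so $\zeta_0<0$ and $\Delta'(0)=-p'(0)\sin p(0)=0$. Again $F$ has no pole at $0$ and is negative there. Now $C'>0$ for small $\zeta>0$. So $\cos p<\cos\sigma$, and hence $|p-(2n-1)\pi|<\sigma-\pi$. This proves the claim.

It follows that $p+\sigma>2\pi n$ on $(0,\infty)$. At $\zeta=1$ this says that $\rho>2\pi(n-1)$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Minimizers exist by Lemma \ref{ExistLem}. The constant $\kappa=\Theta/L$ describes an $m$-fold circle exactly when $L^2+\Theta^2=4\pi^2m^2$. So the case $\rho=2\pi m$ with $(-1)^m=\eps$ follows from \eqref{CS}.

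In the remaining case, a constant minimizer has $|\Theta|\neq\theta$, and so $|\Theta|>2\pi$. It then has $M(\I\nu)=-1$ for $\nu=\sqrt{\Theta^2-4\pi^2}/L$. As $\nu<|\kappa|$, the function $\alpha$ of Lemma \ref{BackLem} is strictly monotone, and that lemma produces a non-constant minimizer. Hence there is always a non-constant minimizer $\kappa$.

By Propositions \ref{NecProp} and \ref{LobeProp}, every non-constant minimizer is extremal and has least period $L/n$, with $n$ as in \eqref{ndef}. By Proposition \ref{SuffProp}, all minimizers have the same discriminant $\Delta$.

We claim that all non-constant minimizers have the same cubic $R$. By \eqref{S1},
\begin{equation}\label{rational}
\frac{(\Delta')^2}{1-\Delta^2}=\frac{L^2(\zeta-a)^2}{16R}.
\end{equation}
If the left side, in lowest terms, has a cubic denominator, then it determines $R$. Otherwise $R(a)=0$ for every non-constant minimizer. Then $a\leq\zeta_0$, so by \eqref{star} we have $S\neq0$ on $(-\infty,0]$. Hence $a$ is the only zero of $\Delta'$ in $(-\infty,0]$. So $a$ is determined by $\Delta$, and \eqref{rational} again determines $R$.

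Thus $c$, $h$ and $b^2$ are determined. A reflection of $\Sph^2$ changes the signs of $\kappa$ and $b$, so we may take $b\geq0$. A non-constant minimizer is then determined by the interval between two simple roots of $P$ in which it oscillates. There are at most two such intervals. There is at most one if $(b,c,h)$ is a single well or if $P$ has a multiple root.

Suppose that some constant $\Theta/L$ is also a minimizer. Then \eqref{rational} gives $R=(\zeta-a)^2(\zeta+\Theta^2/L^2)$. So $P$ has a multiple root, and $n=1$ by Lemma \ref{ValueLem}. By \eqref{pdef} and \eqref{pasym}, $p=\frac12\sqrt{L^2\zeta+\Theta^2}$. As $p(1)=2\pi$, the circle is doubly covered. This proves (2) and the uniqueness in (1).

Finally, $M_1(1)=\exp\big(p_1(1)J/|J|\big)$ with $p_1(1)=\pi+\pi/n$. So a shift of the parameter by $L/n$ rotates $\gamma$ about $J$ through the angle $2\pi/n$. The curvature has two critical points in each period and is even about each of them, which gives the reflections.
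\end{proof}

\begin{proof}[Proof of Theorem \ref{ExplicitThm}]
For a single well, the first equation says that the associated solution $\kappa$ has least period $L/n$, and then $\En[\kappa]=\En_0$. By \eqref{pdef} and Lemma \ref{CountLem}, the other two equations say that
\[
p(0)=2\pi n-\theta/2\qquad\text{and}\qquad p(1)=(n+1)\pi .
\]
By Lemma \ref{ValueLem}, the minimizer satisfies all three.

Conversely, suppose that they hold. Then $\kappa\in\Cl$ by \eqref{linear}. Since $n\geq2$ we have $p(1)\leq p(0)$, so $a>0$, and $j\geq n-1$. Lemmas \ref{SLem} and \ref{CountLem} now show that $j=n-1$ and that all zeros of $S$ lie in $(\zeta_0,\infty)$. None of them is negative, because $(2n-1)\pi<p<2\pi n$ on $(\zeta_0,0)$. At each zero $p\geq(n+1)\pi$, while $p<(n+1)\pi$ at every point other than $1$ of the closed interval between $1$ and $a$. So $\kappa$ is extremal. By Proposition \ref{SuffProp} it is the minimizer, and this determines $(|b|,c,h)$.
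\end{proof}

\appendix
\section{On the Willmore energy of Hopf tori}\label{AppHopf}
We recall two facts from \cite{Pinkall}. The Hopf torus $\Sigma$ over a closed curve $\gamma$ of length $L$ and area $A$ is isometric to the quotient of $\Real^2$ by the lattice generated by $(2\pi,0)$ and $(A/2,L/2)$, where the first generator is a fibre. Its mean curvature is $H=\pm\kappa$. Hence
\[
\mathcal W[\Sigma]=\int_\Sigma(1+H^2)=\pi\big(L+\En[\gamma]\big).
\]
So $\Sigma$ is conformal to $\CC/(\ZZ+\tau\ZZ)$ with $\tau=(A+\I L)/4\pi$, the fibres having period $1$. After a reflection we may take $0\leq\re\tau\leq\frac12$, and we call $\tau$ the \emph{modulus} of $\Sigma$. Condition \eqref{range} reads $|\tau-\frac12|>\frac12$. It holds whenever $|\tau|\geq1$, and so it covers every conformal type up to orientation. Moreover, $\rho=4\pi|\tau-\frac12|$ if $\eps=-1$, and $\rho=4\pi|\tau|$ if $\eps=1$. Theorems \ref{MainThm} and \ref{ExplicitThm} give the following.

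\begin{cor}
Let $\im\tau>0$, $0\leq\re\tau\leq\frac12$ and $|\tau-\frac12|>\frac12$. Set $t=|2\tau-1|$ if $\eps=-1$, and $t=|2\tau|$ if $\eps=1$. Consider the Hopf tori of modulus $\tau$ whose profiles have parity $\eps$. If $t$ is an integer with $(-1)^t=\eps$, then $\mathcal W$ is minimized only by a $t$-fold cover of a product torus. Otherwise, let $n$ be the integer with $|t-n|<1$ and $(-1)^{n+1}=\eps$. If $n\geq2$, then the minimizer is unique up to congruence, has $n$ lobes, and has energy $\pi(L+\En_0)$. If $n=1$, then there are at most two minimizers.
\end{cor}

\section{Asymptotics of the monodromy}\label{AppAsym}
These estimates are standard for smooth $\kappa$. We include the argument because our competitors have curvature only in $L^2$.

\begin{proof}[Proof of Lemma \ref{AsymLem}]
Represent $\kk$ by $\operatorname{diag}(\I,-\I)$ and $\ii$ by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Hermitian part of $\lambda\kk+\kappa\ii$ has norm $|\im\lambda|$. So $\|q(s,\lambda)\|\leq e^{s|\im\lambda|/2}$, which gives the first claim.

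At $\lambda=-\I y$, expanding $M$ in powers of $\kappa$ and taking the trace gives
\[
2e^{-Ly/2}\Delta(-y^2)=1+e^{-Ly}+\sum_{r\geq1}\Big(-\frac14\Big)^r\int_{s_1<\dots<s_{2r}}\big(e^{-yd}+e^{-y(L-d)}\big)\prod_{l=1}^{2r}\kappa(s_l)\dd s_l,
\]
where $d=\sum_l(s_{2l}-s_{2l-1})$. By Young's inequality and the Cauchy--Schwarz inequality, both of the integrals
\[
\iint_{s<s'}|\kappa(s)\kappa(s')|e^{-y(s'-s)}\dd s\dd s',\qquad
\iint|\kappa(s)\kappa(s')|e^{-ys}e^{-y(L-s')}\dd s\dd s'
\]
are at most $\En[\kappa]/y$. Grouping the variables in pairs bounds the $r$-th term by $2(\En[\kappa]/4y)^r$. So the terms with $r\geq2$ contribute $O(y^{-2})$. The second integral is $o(y^{-1})$, as one sees by approximating $\kappa$ in $L^2$ by bounded functions. Since $ye^{-yt}$ on $t>0$ is an approximate identity,
\[
y\iint_{s<s'}\kappa(s)\kappa(s')e^{-y(s'-s)}\dd s\dd s'\to\En[\kappa].
\]
This proves \eqref{energy}.

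If $\kappa$ is smooth, set $Y=q\,(1+\kappa\jj/2\lambda)$. Then $Y'=\frac12\lambda Y\kk+O(\|q\|/|\lambda|)$, and the last claim follows from Duhamel's formula and the bound on $\|q\|$.
\end{proof}

\end{document}
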